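# RANDOM ROTATIONS AND UNCONDITIONAL MULTIPLIERS ON DISCRETE GROUPS

Claude

*Autonomous unpublished manuscript*

## § 0. Introduction.

Fix a discrete group $G$, with left regular representation $\lambda$. For $\psi:G\to\mathbb C$, write $\|\psi\|_{cb}$ for the completely bounded norm of the linear map $\lambda(x)\mapsto\psi(x)\lambda(x)$ on the span of $\lambda(G)$ in $C^*_\lambda(G)$. When this norm is finite, $\psi$ is a *c.b. multiplier*. The symbols $\mathbb P$ and $\mathbb E$ refer to independent uniform signs $\varepsilon(x)=\pm1$, $x\in G$. For a finitely supported $a:G\to B(H)$, put
$$[a]=\max\Big\{\Big\|\sum_x a(x)^*a(x)\Big\|^{1/2},\ \Big\|\sum_x a(x)a(x)^*\Big\|^{1/2}\Big\}.$$

We give an elementary proof of the following theorem of Pisier [P, Theorem 0.1].

**Theorem 0.1.** *For $\varphi:G\to\mathbb C$, these five conditions are equivalent.*

*(i) $\varepsilon\varphi$ is a c.b. multiplier for every bounded $\varepsilon:G\to\mathbb C$.*

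*(ii) $\varepsilon\varphi$ is a c.b. multiplier for almost every $\varepsilon\in\{-1,1\}^G$.*

*(iii) For some $C$, the set $G\times G$ can be partitioned into $\Gamma_1,\Gamma_2$ so that*
$$\sup_s\sum_{t:\,(s,t)\in\Gamma_1}|\varphi(st)|^2\le C^2,\qquad \sup_t\sum_{s:\,(s,t)\in\Gamma_2}|\varphi(st)|^2\le C^2 .$$

*(iv) For some $C$, we have $\sum_{s\in E,\,t\in F}|\varphi(st)|^2\le C^2N$ whenever $E,F\subset G$ both have $N$ elements.*

*(v) For some $C$, every Hilbert space $H$ and every finitely supported $a:G\to B(H)$ satisfy*
$$\Big\|\sum_x\varphi(x)\lambda(x)\otimes a(x)\Big\|\le C\,[a].$$

The difficult implication is (ii) $\Rightarrow$ (iii). In [P], the multipliers are factored through Hilbert space, and a Hahn–Banach argument reduces the problem to the non-commutative Khintchine inequality for the trace class, due to Lust-Piquard and Pisier [LPP]. The equivalence (iii) $\Leftrightarrow$ (iv) is taken from Varopoulos [V].

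That Khintchine inequality now has shorter proofs, by truncation and iteration (Haagerup and Musat [HM]) and by nested projections (Fournier [F2]). To reach (iii) from them, one still needs a factorization or duality step. Davidson and Donsig [DD] gave an elementary proof of Varopoulos's theorem on Schur multipliers, using the max-flow theorem and a theorem of Lust-Piquard [LP]. Their argument chooses the worst coefficient separately for each matrix entry. It does not cover random signs, or signs that must be constant on each set $\{(s,t):st=x\}$.

Our proof tests the multiplier on one explicit random unitary matrix. For a finite matrix $b$, let $\|b\|_{\rm Schur}$ be the norm of the entrywise multiplication $w\mapsto[b(s,t)w(s,t)]$, where matrices carry the operator norm. By a *line* of $b$ we mean a row or a column, measured in the Euclidean norm. For finite non-empty $E,F\subset G$, put
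$$f_{E,F}(\varepsilon)=\big\|[\varepsilon(st)\varphi(st)]_{s\in E,\,t\in F}\big\|_{\rm Schur}.$$

**Theorem 0.2.** *Some line of the matrix $[\varphi(st)]_{s\in E,\,t\in F}$ has norm at most $e\,\mathbb E f_{E,F}$.*

Removing such lines one at a time produces the partition in (iii). The resulting proof of Theorem 0.1, in §§ 1 and 2, quotes none of the results above. It uses the Cauchy–Schwarz inequality, Parseval's identity on $\{-1,1\}^n$, and compactness of $\{0,1\}^{G\times G}$.

The new ingredient is Lemma 2.1, of which we know no earlier occurrence. It is a matrix version of the Riesz product $\prod(1+i\varepsilon_ka_k)$ of Salem and Zygmund [SZ]; related scalar constructions are in [C] and [F1]. The test vectors in the proof of Theorem 0.2 come from [DD], as does the idea of normalizing a matrix by the norms of its lines.

In [P], Theorem 0.1 is deduced from a statement about arbitrary tensor coefficients, which our proof bypasses. For completeness, § 3 gives a short proof of that statement too, by adapting Fournier's argument. Nothing in §§ 1 and 2 depends on it.

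## § 1. Preliminaries.

We need three known facts, and we include their proofs. The first is one half of a theorem of Bożejko and Fendler [BF].

**Lemma 1.1.** *For $\psi:G\to\mathbb C$ and finite $E,F\subset G$, we have $\|[\psi(st)]_{s\in E,\,t\in F}\|_{\rm Schur}\le\|\psi\|_{cb}$.*

**Proof.** For any scalar matrix $w$, the operator matrix
$$[w(s,t)\lambda(st)]={\rm diag}(\lambda(s))\,(w\otimes 1)\,{\rm diag}(\lambda(t))$$
has norm $\|w\|$. Applying the multiplier to its entries gives the matrix of the same form in which $w(s,t)$ is replaced by $\psi(st)w(s,t)$. ∎

The second is a form of Kahane's inequality [Ka]. The proof is due to Latała and Oleszkiewicz [LO].

**Lemma 1.2.** *Let $v_1,\dots,v_n$ lie in a normed space and let $f(\varepsilon)=\|\sum_k\varepsilon_kv_k\|$. Then $\mathbb P(f\ge\frac12\mathbb Ef)\ge\frac18$.*

**Proof.** Let $\varepsilon^k$ be $\varepsilon$ with its $k$-th sign reversed. The triangle inequality gives $\sum_kf(\varepsilon^k)\ge(n-2)f(\varepsilon)$. Multiply by $f(\varepsilon)$ and average. In terms of the Walsh coefficients $\hat f(A)$, $A\subset\{1,\dots,n\}$, the result is
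$$\sum_A(n-2|A|)\hat f(A)^2\ge(n-2)\sum_A\hat f(A)^2,\qquad\text{that is,}\qquad\sum_A(|A|-1)\hat f(A)^2\le0 .$$
Since $f$ is even, $\hat f(A)=0$ when $|A|=1$. Hence $\sum_{A\ne\emptyset}\hat f(A)^2\le\hat f(\emptyset)^2$, so $\mathbb Ef^2\le2(\mathbb Ef)^2$. Cauchy–Schwarz now gives
$$\tfrac12\mathbb Ef\le\mathbb E\big(f\,1_{\{f\ge\mathbb Ef/2\}}\big)\le\sqrt2\,\mathbb Ef\cdot\mathbb P(f\ge\tfrac12\mathbb Ef)^{1/2}.\qquad∎$$

The third is the usual greedy argument for graphs with a vertex of small degree in every subgraph.

**Lemma 1.3.** *Let $b$ be a matrix indexed by $S\times T$. Suppose that each finite non-empty submatrix has a line of norm at most $C$. Then there is $\Gamma\subset S\times T$ such that all rows of $b1_\Gamma$ and all columns of $b1_{\Gamma^c}$ have norm at most $C$.*

**Proof.** Call $\Gamma$ *good for* a finite rectangle $E\times F$ if the conclusion holds for the restrictions of $b1_\Gamma$ and $b1_{\Gamma^c}$ to $E\times F$. Good sets exist, by induction on $|E|+|F|$, the case of an empty rectangle being trivial. Indeed, if row $s$ of the submatrix has norm at most $C$, take a set good for $(E\setminus\{s\})\times F$ and add $\{s\}\times F$ to it. If column $t$ has norm at most $C$, take a set good for $E\times(F\setminus\{t\})$ and remove $E\times\{t\}$ from it.

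The sets good for $E\times F$ form a closed subset of $\{0,1\}^{S\times T}$, which decreases as $E$ and $F$ grow. By compactness, one set is good for every finite rectangle. ∎

## § 2. Main results.

**Lemma 2.1.** *Let $E,F\subset G$ be finite, and let $u$ be an $E\times F$ matrix whose lines all have norm at most $1$. There are $E\times F$ matrices $W_\varepsilon$, depending only on the signs $\varepsilon(x)$ with $x\in EF$, such that $\|W_\varepsilon\|\le1$ and*
$$\mathbb E\big[\varepsilon(st)\,W_\varepsilon(s,t)\big]=\theta(s,t)\,u(s,t),\qquad\text{with } e^{-1}\le\theta(s,t)\le1 .$$

**Proof.** For $x\in EF$, let $u_x(s,t)=u(s,t)1_{\{st=x\}}$. On $\ell_2(E)\oplus\ell_2(F)$ define
$$K_x=\begin{pmatrix}0&u_x\\-u_x^*&0\end{pmatrix},\qquad D_x=(1+K_x^*K_x)^{-1/2}.$$
Since $K_x^*=-K_x$, both operators $(1\pm K_x)D_x$ are unitary. Order the set $EF$ in any way and form the unitary
$$U_\varepsilon=\prod_{x\in EF}\big(1+\varepsilon(x)K_x\big)D_x ,$$
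with the factors in increasing order. The factors are independent, so
$$\mathbb E\big[\varepsilon(x)U_\varepsilon\big]=\Big(\prod_{y<x}D_y\Big)\,K_x\,\Big(\prod_{y\ge x}D_y\Big).\tag{2.1}$$

Each line of $u_y$ has at most one non-zero entry. Therefore $K_y^*K_y$ and $D_y$ are *diagonal*. The diagonal entries of $\sum_yK_y^*K_y$ are the squared norms of the lines of $u$, so they are at most $1$. Since $(1+r)^{-1/2}\ge e^{-r/2}$ for $r\ge0$, both products in (2.1) are diagonal matrices with diagonal entries in $[e^{-1/2},1]$.

Let $W_\varepsilon$ be the upper right block of $U_\varepsilon$, and read off the $(s,t)$ entry of (2.1) with $x=st$. ∎

Each factor of $U_\varepsilon$ rotates the mutually orthogonal planes indexed by the pairs $(s,t)$ with $st=x$, in the direction chosen by $\varepsilon(x)$. Averaging only multiplies each entry of $u$ by a positive number, so no error term has to be corrected afterwards.

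**Proof of Theorem 0.2.** For $s\in E$ and $t\in F$, put
$$r_s=\sum_{t\in F}|\varphi(st)|^2,\qquad c_t=\sum_{s\in E}|\varphi(st)|^2,\qquad \sigma=\sum_sr_s=\sum_tc_t .$$
Let $m$ be the least of all the numbers $r_s$ and $c_t$. We may assume $m>0$. Define
$$u(s,t)=\frac{\sqrt m\ \overline{\varphi(st)}}{\sqrt{r_sc_t}} .$$
Its rows have norm at most $1$ because $m\le c_t$, and its columns do because $m\le r_s$. Take $W_\varepsilon$ from Lemma 2.1. The vectors $(\sqrt{r_s})$ and $(\sqrt{c_t})$ both have norm $\sqrt\sigma$, so for every $\varepsilon$
$$\Big|\sum_{s,t}\varepsilon(st)\varphi(st)W_\varepsilon(s,t)\sqrt{r_sc_t}\Big|\le\sigma\,f_{E,F}(\varepsilon).$$
The sum on the left has expectation
$$\sqrt m\sum_{s,t}\theta(s,t)|\varphi(st)|^2\ge e^{-1}\sqrt m\,\sigma .$$
Hence $\sqrt m\le e\,\mathbb Ef_{E,F}$. ∎

**Proof of Theorem 0.1.** The implication (i) $\Rightarrow$ (ii) is immediate.

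(ii) $\Rightarrow$ (iii). By Theorem 0.2 and Lemma 1.3, it suffices to show that $\sup_{E,F}\mathbb Ef_{E,F}<\infty$. Otherwise there are functions $f_n=f_{E_n,F_n}$ with $\mathbb Ef_n\to\infty$. By Lemma 1.2, each event $\{f_n\ge\frac12\mathbb Ef_n\}$ has probability at least $\frac18$. So with probability at least $\frac18$, infinitely many of these events occur. For such $\varepsilon$, Lemma 1.1 gives $\|\varepsilon\varphi\|_{cb}\ge\sup_nf_n(\varepsilon)=\infty$, contradicting (ii).

(iii) $\Rightarrow$ (iv). Sum over $\Gamma_1$ by rows and over $\Gamma_2$ by columns. This gives the bound $2C^2N$.

(iv) $\Rightarrow$ (iii). Let $E,F$ be finite and non-empty, say with $|E|\ge|F|$; the other case is symmetric. Enlarging $F$ to a set of size $|E|$ shows that $\sum_{s\in E,\,t\in F}|\varphi(st)|^2\le C^2|E|$. Thus some row has norm at most $C$, and Lemma 1.3 applies.

(iii) $\Rightarrow$ (v). For unit vectors $g,h\in\ell_2(G,H)$,
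$$\Big\langle\sum_x\varphi(x)\big(\lambda(x)\otimes a(x)\big)g,\,h\Big\rangle=\sum_{s,t}\varphi(st)\,\langle a(st)g(t^{-1}),h(s)\rangle .$$
By Cauchy–Schwarz, the part of this sum over $\Gamma_1$ has modulus at most
$$\Big(\sum_{(s,t)\in\Gamma_1}|\varphi(st)|^2\|h(s)\|^2\Big)^{1/2}\Big(\sum_{s,t}\|a(st)g(t^{-1})\|^2\Big)^{1/2}\le C\,[a].$$
Likewise the part over $\Gamma_2$ has modulus at most
$$\Big(\sum_{(s,t)\in\Gamma_2}|\varphi(st)|^2\|g(t^{-1})\|^2\Big)^{1/2}\Big(\sum_{s,t}\|a(st)^*h(s)\|^2\Big)^{1/2}\le C\,[a].$$
So (v) holds with constant $2C$.

(v) $\Rightarrow$ (i). Let $A=\sum_x\lambda(x)\otimes a(x)$. Evaluating $A$ and $A^*$ on the vectors $\delta_1\otimes\xi$, $\xi\in H$, gives $[a]\le\|A\|$. For bounded $\varepsilon$, condition (v) applied to $\varepsilon a$ yields
$$\Big\|\sum_x\varepsilon(x)\varphi(x)\lambda(x)\otimes a(x)\Big\|\le C\,[\varepsilon a]\le C\|\varepsilon\|_\infty\|A\| .$$
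Hence $\|\varepsilon\varphi\|_{cb}\le C\|\varepsilon\|_\infty$. ∎

**Remark 2.2.** The constant $e$ in Theorem 0.2 can be lowered to $\sqrt e$. Let $W'_\varepsilon$ and $\theta'$ come from the reverse order on $EF$. For $x=st$ we have $D_x(s,s)=D_x(t,t)$, so (2.1) gives
$$\theta(s,t)\theta'(s,t)=\prod_yD_y(s,s)D_y(t,t)\ge e^{-1}.$$
Thus $\frac12(\theta+\theta')\ge e^{-1/2}$, and we may use $\frac12(W_\varepsilon+W'_\varepsilon)$ in place of $W_\varepsilon$. The example $E=F=G=\mathbb Z/2\mathbb Z$, $\varphi=1$, shows that the constant cannot be less than $\sqrt2$.

**Remark 2.3.** The proofs of Lemma 2.1 and Theorem 0.2 use only that $st$ is injective in each variable. They apply unchanged to any matrix $b(s,t)$ with signs $\varepsilon(p(s,t))$, provided no label $p(s,t)$ is repeated in a line. The choice $p(s,t)=(s,t)$ is the setting of Varopoulos's theorem.

Suppose instead that each label occurs at most $d$ times in each line, as in [P, Corollary 0.4]. Give $(s,t)$ the colour $(i,j)$ if it is the $i$-th occurrence of its label in its row and the $j$-th in its column. Some colour carries at least $d^{-2}\sigma$ of the sum $\sigma$. Setting $u=0$ off that colour proves Theorem 0.2 with constant $ed^2$.

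## § 3. A more general setting.

We now consider arbitrary coefficients, as in [P, Theorems 2.1 and 2.2]. The orthogonality argument below is Fournier's [F2]. We apply it directly to Hilbert space factorizations instead of trace class functions, which removes the duality step of [P].

For sets $S,T$, consider the projective tensor products
$$V=\ell_\infty(S)\hat\otimes\ell_\infty(T),\qquad V_r=\ell_\infty(S,\ell_2)\hat\otimes\ell_\infty(T),\qquad V_c=\ell_\infty(S)\hat\otimes\ell_\infty(T,\ell_2).$$
All the factors are 2-convex Banach lattices. On the tensor product of two such lattices, put
$$\gamma(v)=\inf\Big\{\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|\,\Big\|\Big(\sum|y_i|^2\Big)^{1/2}\Big\|\ :\ v=\sum x_i\otimes y_i\Big\},$$
and extend $\gamma$ by continuity. We write $\gamma,\gamma_r,\gamma_c$ for this norm on $V,V_r,V_c$, and we identify a finite sequence $(A_k)$ in $V$ with $\sum_k\delta_k\otimes A_k$.

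Parts (b) and (c) below use two classical results, as they do in [P]. The first is Grothendieck's inequality in Krivine's form [K], namely $\gamma\le\|\cdot\|_\wedge\le K_G\gamma$ for 2-convex lattices. The second is Kahane's theorem [Ka] that an almost surely convergent series $\sum\varepsilon_kv_k$ in a Banach space converges in $L_1$.

**Theorem 3.1.** *Let $\psi_k\in V$, and let the $z_k$ be independent and uniformly distributed, either all on the unit circle or all on $\{-1,1\}$.*

*(a) If $\mathbb E\,\gamma(\sum_1^nz_k\psi_k)<1$, then $\psi_k=A_k+B_k$ for $k\le n$, with $A_k,B_k\in V$, $\gamma_r((A_k))<1$ and $\gamma_c((B_k))<1$.*

*(b) If $\mathbb E\|\sum_1^nz_k\psi_k\|_V<1$, there is such a decomposition with $\|(A_k)\|_{V_r}<K_G$ and $\|(B_k)\|_{V_c}<K_G$.*

*(c) If $\sum\varepsilon_k\psi_k$ converges almost surely in $V$, then $\sum\delta_k\otimes\psi_k$ converges in $V_r+V_c$.*

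**Proof.** (a) Finite sums of tensors of finitely-valued functions are dense in $V$, and small errors can be absorbed into the $A_k$. Passing to finite quotients, we may therefore assume that $S$ and $T$ are finite. Using Riemann sums, we may also assume that the $z_k$ are uniform on the $q$-th roots of unity for some $q\ge2$.

By the definition of $\gamma$, for each of the finitely many values of $z$ we can write
$$\sum_kz_k\psi_k(s,t)=\langle\xi_z(s),\eta_z(t)\rangle$$
in a finite-dimensional Hilbert space $H$, with all $\|\xi_z(s)\|^2$ and $\|\eta_z(t)\|^2$ at most $\gamma(\sum z_k\psi_k)+\tau$. For small $\tau>0$, the functions $\xi(s),\eta(t)\in L_2(H)$ have norm less than $1$. For a character $w$ of the variable $z$, the inner product $\langle\xi(s),w\eta(t)\rangle$ equals $\psi_k(s,t)$ if $w=z_k$, and vanishes if $w$ is not a coordinate function.

Let $M_k$ be the span of the vectors $w\eta(t)$, where $t\in T$ and $w\ne1$ is a character depending only on $z_1,\dots,z_k$. Then $N_k=z_kM_k$ has the same description with $w\ne z_k$ in place of $w\neq1$. Put $M_0=0$ and $N_{n+1}=L_2(H)$. Both sequences of subspaces increase, and
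$$z_k\eta(t)\in N_{k+1},\qquad \xi(s)\perp z_kM_{k-1}.$$
Let $P_k,Q_k$ be the orthogonal projections onto $M_k,N_k$. Since $Q_kz_k=z_kP_k$, we have
$$z_k\eta(t)=(Q_{k+1}-Q_k)z_k\eta(t)+z_kP_k\eta(t).$$
Taking the inner product with $\xi(s)$ gives
$$\psi_k(s,t)=\big\langle\bar z_k(Q_{k+1}-Q_k)\xi(s),\,\eta(t)\big\rangle+\big\langle\xi(s),\,z_k(P_k-P_{k-1})\eta(t)\big\rangle .$$
Call the two terms $A_k(s,t)$ and $B_k(s,t)$. Bessel's inequality gives
$$\sum_k\|(Q_{k+1}-Q_k)\xi(s)\|^2<1,\qquad\sum_k\|(P_k-P_{k-1})\eta(t)\|^2<1 .$$
Expanding the inner products in an orthonormal basis yields $\gamma_r((A_k))<1$ and $\gamma_c((B_k))<1$.

(b) This follows from (a) and Grothendieck's inequality.

(c) By Kahane's theorem, $\mathbb E\|\sum_{k=m}^n\varepsilon_k\psi_k\|_V\to0$ as $m,n\to\infty$. By (b), the partial sums of $\sum\delta_k\otimes\psi_k$ form a Cauchy sequence in the Banach space $V_r+V_c$. ∎
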